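# Counting Small Patterns in Unit Disk Graphs without Inclusion–Exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ and $G$ be unit disk graphs on $k$ and $n$ vertices, given with embeddings of ply $p$. Nederlof and Szilágyi proved that the (induced) copies of $P$ in $G$ can be counted in time $(pk)^{O(\sqrt{pk})}\sigma_{O(\sqrt{pk})}(P)^2n^{O(1)}$, where $\sigma_s(P)$ is the number of non-isomorphic separations of $P$ of order at most $s$.

We give a short, self-contained proof of this theorem. It also replaces the factor $\sigma_{O(\sqrt{pk})}(P)^2$ by $\sigma_0(P)$.

Our approach is to assign to every copy exactly one shift of a grid, by a halving rule that can be verified with $O(\log k)$ counters. The copies belonging to a given shift are then counted in one sweep over the vertices. No kernelization, inclusion–exclusion or external isomorphism algorithm is needed.

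## 1 Introduction

Many hard graph problems become easier when the input has a geometric representation. Planar graphs are one standard setting for this, and *unit disk graphs* are another. In the latter, the vertices are closed disks of diameter one in the plane, and the edges record which disks meet. The *ply* of such an embedding is the largest number of disks that share a point.

A natural test for algorithmic techniques in both settings is *(induced) subgraph isomorphism*, which asks to find or count the copies of a $k$-vertex pattern $P$ in an $n$-vertex host $G$. For planar hosts, Eppstein [5] counted copies in time $2^{O(k\log k)}n$. The works [4, 6, 11] led to running times sub-exponential in $k$, and the algorithm of Nederlof [11] achieves this for counting as well.

On unit disk graphs, finding an independent set of size $k$ is already W[1]-hard [9], so it is natural to take the ply as a second parameter. Paths and cycles can be detected in time $2^{O(\sqrt k\log k)}n^{O(1)}$ regardless of the ply, as shown by Fomin et al. [7]. The counting problem for general patterns was treated by Nederlof and Szilágyi [12]. In this paper we give a simpler proof of their main theorem.

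**Our Results.** We write $\mathrm{sub}(P,G)$ for the set of injective maps $V(P)\to V(G)$ that send edges to edges. We write $\mathrm{ind}(P,G)$ for the set of those that also send non-edges to non-edges. The result in question is the following.

**Theorem 1 ([12, Theorem 1]).** *Let $P$ and $G$ be unit disk graphs with $k$ and $n$ vertices, given with embeddings of ply $p$. Then $|\mathrm{sub}(P,G)|$ and $|\mathrm{ind}(P,G)|$ can be computed in time $(pk)^{O(\sqrt{pk})}\,\sigma_{O(\sqrt{pk})}(P)^2\,n^{O(1)}$.*

The parameter $\sigma_s$ counts the ways to cut the pattern, up to symmetry.

**Definition 1 ([11, 12]).** A *separation* of $P$ is a pair $(A,B)$ with $A\cup B=V(P)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *order* is $|A\cap B|$. Two separations $(A,B)$ and $(C,D)$ are *isomorphic* if some automorphism of $P$ maps $A$ onto $C$, maps $B$ onto $D$, and fixes $A\cap B$ pointwise. The number of isomorphism classes of separations of order at most $s$ is denoted by $\sigma_s(P)$.

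We have $1\le\sigma_0(P)\le\sigma_s(P)$ for all $s\ge0$. Hence Theorem 1 follows from the next statement, which is the one we prove.

**Theorem 2.** *In the setting of Theorem 1, $|\mathrm{sub}(P,G)|$ and $|\mathrm{ind}(P,G)|$ can be computed deterministically in time $(pk)^{O(\sqrt{pk})}\,\sigma_0(P)\,n^{O(1)}$.*

### 1.1 Our techniques

We start from the shifting technique of Baker [2] and of Hochbaum and Maass [8]. Divide the plane into unit cells. Every copy of $P$ avoids some family of rows of period about $k$, and has only $O(\sqrt{pk})$ vertices in some family of columns of period about $\sqrt{k/p}$. Once these two families are known, dynamic programming can find the copy. The obstacle to counting is that one copy may fit many shifts.

The proof in [12] corrects this overcounting by efficient inclusion–exclusion [11]. It does so first in a Turing kernel, which is applied once in each direction, and then again in a recursion over sparse vertical lines. Narrow strips are handled by a further dynamic program. The tables are indexed by representatives of separations, which requires multiplicities and Babai's isomorphism algorithm [1].

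We avoid the overcounting altogether. Of the even and the odd rows, keep the class that contains fewer vertices of the copy. Split this class modulo 4, again keep the lighter half, and continue. After $\lfloor\log_2k\rfloor+1$ rounds we have singled out one family of rows that the copy avoids. The same rule, stopped earlier, singles out a sparse family of columns. The outcome depends on only $O(\log k)$ counts, which a dynamic program can afford to remember. Symmetries of the pattern are handled by requiring isomorphic components to be started in a fixed order.

Several ingredients are taken from earlier work. Two rounds of shifting on unit disk graphs appear in [7] and [12]. Separators of polynomial size that a solution meets sparsely are used in [7, 11, 12], and are developed for decision problems on minor-free graphs in [10]. Treating isomorphic components as interchangeable is due to [4], and the bound on the number of components next to a separator is also used in [12]. Tracking how many pattern vertices lie in prescribed sets appears in [11]. Halving itself is the familiar binary search for a missing integer [3, Column 2]. Our contribution is to use it to make the shift unique, which removes the need for both the kernel and the recursion.

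**Organization.** Section 2 contains basic facts and the dynamic program. Section 3 presents the halving rule. Section 4 describes the order of the sweep and proves Theorem 2. Section 5 closes with some remarks.

## 2 Preliminaries

**Notation.** We assume $2\le k\le n$, as the other cases are trivial. An *occurrence* is an element of $\mathrm{sub}(P,G)$ or of $\mathrm{ind}(P,G)$, depending on which of the two is being counted. The two problems differ only in rule (ii) of Lemma 2. We write $N_P(u)$ for the set of neighbors of $u$ in $P$.

The *column* $x(v)$ and the *row* $y(v)$ of a vertex $v$ are the coordinates of the center of its disk, rounded down. The pair $(x(v),y(v))$ is its *cell*.

**Lemma 1.** *In a unit disk graph embedded with ply $p$, the following hold.*

- *(a) Adjacent vertices differ by at most one in their columns, and likewise in their rows.*
- *(b) Every cell contains at most $4p$ vertices.*
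- *(c) After deleting a vertex set $S$, at most $5|S|$ components contain a neighbor of $S$.*

*Proof.* Two vertices are adjacent exactly when their centers are at distance at most one, which gives (a).

For (b), cut the cell into four squares of side $1/2$. A disk centered in one of these squares contains the midpoint of that square, since $\sqrt2/4<1/2$. Each midpoint lies in at most $p$ disks.

For (c), consider six neighbors of a vertex $u$. Either one has the same center as $u$, or two of their centers subtend an angle of at most $60^\circ$ at the center of $u$. In both cases two of the six are adjacent. So each $u\in S$ has neighbors in at most five components. ∎

The ply will enter only through (b). If $p$ is not supplied, we may take the least $p$ for which (b) holds in both embeddings.

**Non-isomorphic Separations.** Group the components of $P$ into isomorphism classes, and denote the members of the $j$-th class by $C_{j,1},\dots,C_{j,m_j}$. A separation of order $0$ distributes the components over two sides. Two such separations are isomorphic exactly when they put the same number of components of every class on the first side. Therefore

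$$\sigma_0(P)=\prod_j(m_j+1).\tag{1}$$

**Counting thin occurrences.** Let $H$ be a graph whose vertices are ordered as $v_1,\dots,v_h$. For $0\le i\le h$, the *frontier* $F_i$ consists of those vertices among $v_1,\dots,v_i$ that have a neighbor after $v_i$. In particular, $F_0=F_h=\emptyset$.

An occurrence in $H$ with image $Q$ is *$s$-thin* if $|Q\cap F_i|\le s$ for every $i$. Its *profile* with respect to sets $Z_1,\dots,Z_d$ is the vector $(|Q\cap Z_1|,\dots,|Q\cap Z_d|)$.

**Lemma 2.** *Suppose we are given the unit disk graph $P$ with its components grouped into isomorphism classes, an ordered graph $H$ with at most $n$ vertices, sets $Z_1,\dots,Z_d\subseteq V(H)$, and integers $s,w\ge1$ such that all frontiers have size at most $w$. Then in total time $(kw)^{O(s+d)}\sigma_0(P)\,n^{O(1)}$ we can compute, for every $\mathbf c\in\{0,\dots,k\}^d$, the number of $s$-thin occurrences of $P$ in $H$ with profile $\mathbf c$.*

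*Proof.* *Symmetry.* Call an occurrence $g$ *sorted* if, for every $j$, the earliest vertices of $g(C_{j,1}),\dots,g(C_{j,m_j})$ appear in this order. For the analysis, fix an identification of the members of each class with one common graph. Permuting the components within their classes then gives a group $\Gamma$ of $\prod_j m_j!$ automorphisms of $P$. The occurrences split into orbits $\{g\circ\gamma:\gamma\in\Gamma\}$ of size $|\Gamma|$. The members of an orbit have the same image, and exactly one of them is sorted. Thinness and profile depend only on the image, so it suffices to count sorted occurrences and multiply by $|\Gamma|$.

*The sweep.* We build $g$ in $h$ steps. In step $i$ we either leave $v_i$ unused or set $g(u)=v_i$ for one vertex $u$ of $P$. The *state* after step $i$ is the triple $(A,f,\mathbf c)$, where

- $A$ is the current domain of $g$,
- $f$ is the restriction of $g$ to $S=g^{-1}(F_i)$, and
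- $\mathbf c$ is the profile of the current image $g(A)$.

Consider the state just before step $i$. All earlier neighbors of $v_i$ lie in $F_{i-1}$, so the set $N=\{u'\in A: g(u')v_i\in E(H)\}$ can be read off from $f$. We allow the choice $g(u)=v_i$ when the following three rules hold.

- (i) $u\notin A$.
- (ii) $N_P(u)\cap A\subseteq N$. In the induced case we require $N_P(u)\cap A=N$.
- (iii) If $u$ lies in $C_{j,\ell}$ with $\ell>1$, then $A$ meets $C_{j,\ell-1}$.

Rule (ii) checks each pair of pattern vertices when the second of them is placed, and rule (iii) expresses sortedness. So the sequences of allowed choices that end with $A=V(P)$ are in bijection with the sorted occurrences. Since $F_i\subseteq F_{i-1}\cup\{v_i\}$, the new state is determined by the old state and the choice made.

We discard a state if $|S|>s$, or if an edge of $P$ joins $A\setminus S$ to $V(P)\setminus A$. The first test removes exactly the occurrences that are not $s$-thin. The second removes no occurrence, because such an edge would be mapped to an edge from $\{v_1,\dots,v_i\}\setminus F_i$ to a vertex after $v_i$, and there is none.

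For $i=0,1,\dots,h$ in turn, we store the surviving reachable states in a search tree, each with the number of sequences that reach it. We start from $(\emptyset,\emptyset,\mathbf 0)$ with count $1$, and each state passes its count on to at most $k+1$ successors. After step $h$, the count of $(V(P),\emptyset,\mathbf c)$, multiplied by $|\Gamma|$, is the answer for $\mathbf c$.

*The number of states.* Fix $i$. There are at most $(k+1)^d$ choices for $\mathbf c$. The map $f$ is a set of at most $s$ pairs from $V(P)\times F_i$, so there are at most $(kw+1)^s$ choices for $f$.

Now fix $f$, and with it $S$. By the second test, $A\setminus S$ is a union of components of $P-S$. By Lemma 1(c), at most $5s$ of the components of $P-S$ contain a neighbor of $S$, and we spend one bit on each to say whether it lies in $A$. Every other component of $P-S$ is a component $C_{j,\ell}$ of $P$. By rule (iii), it lies in $A$ exactly when $\ell\le q_j$, where $q_j\in\{0,\dots,m_j\}$ is the number of components of class $j$ that meet $A$. By (1), this leaves at most $2^{5s}\sigma_0(P)$ choices for $A$.

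Thus each step has $(kw)^{O(s+d)}\sigma_0(P)$ states. All counts have $O(k\log n)$ bits, and the time bound follows. ∎

## 3 Light residues

We now formalize the halving rule. Let $z\colon V(G)\to\mathbb Z$ be a function, which will be either $x$ or $y$, and let $e\ge0$ be an integer. For a residue $r\in\{0,\dots,2^e-1\}$, write $r=\sum_{i=1}^e r_i2^{i-1}$ in binary and put

$$Z_i(z,r)=\{v\in V(G): z(v)\equiv r \pmod{2^i}\},\qquad i=0,\dots,e.$$

Note that $Z_0(z,r)=V(G)$. We call $r$ *light* for a set $Q\subseteq V(G)$ if

$$2\,|Q\cap Z_i(z,r)|+r_i\ \le\ |Q\cap Z_{i-1}(z,r)|\qquad\text{for } i=1,\dots,e.\tag{2}$$

The term $r_i$ breaks ties in favor of the digit $0$.

**Lemma 3.** *Every set $Q\subseteq V(G)$ has exactly one light residue $r$ modulo $2^e$, and this residue satisfies $|Q\cap Z_e(z,r)|\le|Q|/2^e$.*

*Proof.* The $i$-th inequality involves only the digits $r_1,\dots,r_i$. Suppose $r_1,\dots,r_{i-1}$ are fixed. The class $Z_{i-1}(z,r)$ splits into two classes modulo $2^i$, one for $r_i=0$ and one for $r_i=1$. Let them contain $c_0$ and $c_1$ elements of $Q$, respectively. The $i$-th inequality reads $c_0\le c_1$ if $r_i=0$, and $c_1<c_0$ if $r_i=1$. Exactly one of these holds, so the digits are determined one after another. The bound follows because, by (2), each count is at most half of the previous one. ∎

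For example, let $e=3$ and let $z$ take the values $0,1,2,2,3,5$ on a six-element set $Q$. The rule selects $0$ modulo $2$, then $0$ modulo $4$, then $4$ modulo $8$, with counts $3,1,0$. The set $Q$ also avoids the residues $6$ and $7$, but only $4$ is light.

## 4 Proof of Theorem 2: The algorithm

We first describe the order of the sweep. Informally, the deleted rows cut the plane into horizontal bands. We traverse each band from left to right in narrow strips, and each strip from bottom to top. The frontier then lies in the two columns that bound the current strip and in two rows across it.

**Lemma 4.** *Let $L,M\ge1$ and $a,b$ be integers, and put*

$$X=\{v\in V(G): x(v)\equiv a \pmod L\},\qquad Y=\{v\in V(G): y(v)\equiv b\pmod M\}.$$

*In polynomial time we can order the vertices of $G-Y$ so that every frontier has at most $8pL$ vertices outside $X$ and at most $8pM$ vertices in $X$.*

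*Proof.* Define the *band* of $v$ as $\lceil(y(v)-b)/M\rceil$ and its *strip* as $\lceil(x(v)-a)/L\rceil$. A band consists of $M$ consecutive rows, and the vertices of its top row are in $Y$. A strip consists of $L$ consecutive columns, and its vertices in $X$ are those of its rightmost column. Sort the vertices of $G-Y$ by band, then by strip, then by row, and break the remaining ties arbitrarily.

Let $v\in F_i$, and let $v'$ be a neighbor of $v$ that comes after $v_i$. Thus $v,v_i,v'$ appear in this order, possibly with $v=v_i$. By Lemma 1(a), an edge of $G$ between different bands has an end in $Y$. So $v$ and $v'$ lie in the same band, and hence so does $v_i$. Again by Lemma 1(a), $v'$ lies in the strip of $v$ or in the next one, and the latter requires $v\in X$.

**Case 1: $v\notin X$.** Then $v,v_i,v'$ all lie in one strip, so $y(v)\le y(v_i)\le y(v')\le y(v)+1$. Hence $v$ is in the strip of $v_i$, in row $y(v_i)$ or $y(v_i)-1$. This leaves $2L$ cells for $v$.

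**Case 2: $v\in X$.** Then $v$ is in the band of $v_i$, and in the rightmost column of either the strip of $v_i$ or the preceding strip. This leaves $2M$ cells for $v$.

Both bounds now follow from Lemma 1(b). ∎

*Proof of Theorem 2.* Assume for now that the components of $P$ are already grouped into isomorphism classes. Let $\lambda,\mu\ge0$ be the least integers such that

$$L:=2^\lambda\ge\sqrt{k/p}\qquad\text{and}\qquad M:=2^\mu>k.$$

Then $L\le M\le2k$. Put $s=\lfloor17\sqrt{pk}\rfloor$.

The *type* of an occurrence with image $Q$ is the pair $(a,b)$, where $a$ is the light residue of $Q$ modulo $L$ for the function $x$, and $b$ is its light residue modulo $M$ for the function $y$. By Lemma 3, every occurrence has exactly one type. We count the occurrences of each of the $LM\le4k^2$ types separately and add the results.

Fix a type $(a,b)$. Let $X$ and $Y$ be as in Lemma 4, and let $H=G-Y$ be ordered as in that lemma. All frontiers have size at most $8p(L+M)\le 32pk=:w$. Since $H$ is an induced subgraph, the occurrences in $H$ are exactly the occurrences in $G$ that avoid $Y$.

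**Claim.** *Every occurrence of type $(a,b)$ in $G$ is an $s$-thin occurrence in $H$.*

*Proof of Claim.* Let $Q$ be its image. Lemma 3 gives $|Q\cap Y|\le k/M<1$, so $Q\subseteq V(H)$. If $p\ge k$, then $|Q|=k\le s$ and we are done. If $p<k$, then $\sqrt{k/p}\le L<2\sqrt{k/p}$. By Lemmas 3 and 4, every frontier $F_i$ satisfies

$$|Q\cap F_i|\ \le\ |Q\cap X|+|F_i\setminus X|\ \le\ k/L+8pL\ \le\ 17\sqrt{pk}.$$

This proves the claim.

Apply Lemma 2 to $H$ with the $d=\lambda+\mu\le2\log_2(2k)$ sets

$$Z_1(x,a),\dots,Z_\lambda(x,a),\quad Z_1(y,b),\dots,Z_\mu(y,b),$$

each restricted to $V(H)$. An occurrence in $H$ has type $(a,b)$ exactly when the inequalities (2) hold for both $(x,a)$ and $(y,b)$. These inequalities involve only its profile and the number $|Q|=k$. We therefore sum the outputs of Lemma 2 over the profiles that satisfy them. The sum is the number of $s$-thin occurrences of type $(a,b)$ in $H$. By the claim, this equals the number of all occurrences of type $(a,b)$ in $G$.

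Since $kw=32pk^2$ and $s+d=O(\sqrt{pk})$, the time spent on all types together is

$$4k^2\,(kw)^{O(s+d)}\,\sigma_0(P)\,n^{O(1)}=(pk)^{O(\sqrt{pk})}\,\sigma_0(P)\,n^{O(1)}.$$

It remains to group the components of $P$, and the algorithm above can do this itself. A connected pattern needs no grouping and has $\sigma_0=2$. Two components $C,C'$ of $P$ are isomorphic exactly when they have equally many vertices and $\mathrm{ind}(C,C')\neq\emptyset$. Both inherit embeddings of ply at most $p$ from $P$. So at most $k^2$ runs with a connected pattern, each taking time $(pk)^{O(\sqrt{pk})}$, determine the classes. ∎

## 5 Conclusion

We proved the counting theorem of Nederlof and Szilágyi by splitting the occurrences into $O(k^2)$ disjoint types and counting each type with the same dynamic program. The other results of [12], including the Turing kernel, were neither used nor reproved here.

Geometry entered only through Lemma 1. The proof therefore applies unchanged to intersection graphs of closed axis-parallel unit squares of ply $p$. For these, (a) is immediate, (b) holds because a square centered in a cell contains the midpoint of that cell, and (c) holds because every neighbor of a square contains one of its four corners.

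Our argument does not settle the question, raised in [12], of which patterns allow a better dependence on the ply. It would also be interesting to know whether the sparse separators used for planar graphs [11] and minor-free graphs [10] can be selected uniquely with few counters. This might simplify the counting algorithm of [11], and might help with the counting problems that [10] leaves for future work.

## References

1. L. Babai. Graph isomorphism in quasipolynomial time. STOC 2016.
2. B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM* 41(1), 1994.
3. J. Bentley. *Programming Pearls*, 2nd edition. Addison-Wesley, 2000.
4. H. L. Bodlaender, J. Nederlof, T. C. van der Zanden. Subexponential time algorithms for embedding $H$-minor free graphs. ICALP 2016.
5. D. Eppstein. Subgraph isomorphism in planar graphs and related problems. *J. Graph Algorithms Appl.* 3(3), 1999.
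6. F. V. Fomin, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. Subexponential parameterized algorithms for planar and apex-minor-free graphs via low treewidth pattern covering. *SIAM J. Comput.* 51(6), 2022.
7. F. V. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh, M. Zehavi. Finding, hitting and packing cycles in subexponential time on unit disk graphs. ICALP 2017. arXiv:1704.07279.
8. D. S. Hochbaum, W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *J. ACM* 32(1), 1985.
9. D. Marx. Efficient approximation schemes for geometric problems? ESA 2005.
10. D. Marx, M. Pilipczuk, M. Pilipczuk. Pattern-sparse tree decompositions in $H$-minor-free graphs. arXiv:2603.29825, 2026.
11. J. Nederlof. Detecting and counting small patterns in planar graphs in subexponential parameterized time. STOC 2020. arXiv:1904.11285.
12. J. Nederlof, K. Szilágyi. Algorithms and Turing kernels for detecting and counting small patterns in unit disk graphs. *J. Comput. Syst. Sci.*, article 103600. arXiv:2312.06377 (our numbering follows the arXiv version).
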